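# Sharp pathwise rates of conditional propagation of chaos for systems of particles with simultaneous and random jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ particles in mean field interaction whose jumps are simultaneous, centred and of order $N^{-1/2}$. Erny, Löcherbach and Loukianova proved that this system converges in law to a conditional McKean–Vlasov system driven by white noises. We couple the two systems and bound the $L^2$ norm of the uniform distance between their trajectories. If the jump heights and their Lipschitz constants have a moment of order $p>2$, the error is at most $N^{-\min(1/4,\,1/2-1/p)}$, up to logarithms. If moreover the limit noises are non-degenerate and the common one has finite rank, the error is at most $N^{1/p-1/2}$ for every $p\le\infty$, again up to logarithms. The exponent $1/2-1/p$ is optimal. The coefficients are only assumed to be bounded and Lipschitz, and the jump rate depends on the state.

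## 1. Introduction

Centred mean field interactions of size $N^{-1/2}$ do not average out. They turn into Gaussian noise, part of which is shared by all particles, and the limit is a McKean–Vlasov equation conditioned on this common noise. This paper is about the speed of that convergence. We work with the system of Erny, Löcherbach and Loukianova (2022):

$$
\begin{aligned}
dX^{N,i}_t={}&b(X^{N,i}_t,\mu^N_t)dt+\sigma(X^{N,i}_t,\mu^N_t)d\beta^i_t\\
&+\frac1{\sqrt N}\sum_{k\ne i}\int\Psi(X^{N,k}_{t-},X^{N,i}_{t-},\mu^N_{t-},u^k,u^i)\mathbf 1_{\{z\le f(X^{N,k}_{t-},\mu^N_{t-})\}}\pi^k(dt,dz,du).
\end{aligned}\tag{1}
$$

Here $\mu^N_t$ is the empirical measure, the $\beta^i$ are Brownian motions, the $\pi^k$ are Poisson measures of intensity $dt\,dz\,\nu_1^{\otimes\mathbb N^*}(du)$, and the initial positions have law $\nu_0$. All these objects are independent.

We write $v$ for the mark of the sender and $u$ for that of the receiver. The jump height has a common part and an individual part,
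$$\tilde\Psi(x,y,m,v)=\int\Psi(x,y,m,v,u)\nu_1(du),\qquad \hat\Psi=\Psi-\tilde\Psi .$$
Let $F_m^{-1}$ be the quantile function of $m$. To a function $\Xi$ of the same variables as $\Psi$ we associate
$$h[\Xi](y,m)=\sqrt{f(F_m^{-1}(\theta),m)}\;\Xi(F_m^{-1}(\theta),y,m,v,u)\in L^2\big(d\theta\,\nu_1(dv)\nu_1(du)\big),$$
where $\theta\in(0,1)$, and we put $\bar\kappa=\|h[\hat\Psi]\|$. The limit system is

$$
\begin{aligned}
d\bar X^i_t={}&b(\bar X^i_t,\mu_t)dt+\sigma(\bar X^i_t,\mu_t)d\beta^i_t+\bar\kappa(\bar X^i_t,\mu_t)dB^i_t\\
&+\int h[\tilde\Psi](\bar X^i_t,\mu_t)\,W(dt,d\theta,dv),\qquad \mu_t=\mathcal L(\bar X^i_t\mid W).
\end{aligned}\tag{2}
$$

The $B^i$ are further independent Brownian motions, and $W$ is an independent white noise of intensity $dt\,d\theta\,\nu_1(dv)$. Erny et al. (2022) write the individual term with white noises too, which gives the same law (Lemma 6.1). They prove that (1) converges in distribution to (2) by a compactness argument, which yields no rate.

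Rates are known for related models. For interacting neurons with resets, Erny et al. (2023) obtain a strong error of order $N^{-1/10}$, up to logarithms, from the coupling of Komlós, Major and Tusnády (1975). Erny (2024) studies weak errors by means of generators. The closest work is Bally and Löcherbach (2026a), continued in Bally and Löcherbach (2026b). There all particles receive the same input, and the laws at a fixed time are compared in Wasserstein distance. They reach the order $N^{-1/2}$ when a one-step Gaussian approximation holds at that order, and they note that the speed changes when the input has jumps. These models allow large individual jumps, which (1) does not. On the other hand, the inputs in (1) depend on the receiver, so that the common noise is in general infinite dimensional.

The classical way to couple a jump equation with a diffusion is to freeze the coefficients on blocks of length $t$ and to apply a central limit theorem on each block, as in Fournier (2011). Freezing costs $t^{1/2}$, and the block errors add up to $(Nt)^{-1/2}$. This argument therefore cannot beat $N^{-1/4}$. Theorem 2.1 reaches that bound for the general system (1), and gives the optimal exponent when $p\le4$. Its proof needs a dimension-free transport inequality and a different block length for each size of jump.

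Theorem 2.2 goes beyond $N^{-1/4}$, down to the size of the largest jump. Its coupling is not adapted, so the two equations can no longer be compared by Itô calculus. We draw the Gaussian increments first, from coarse to fine scales, and generate the jumps from them. The drift that the jumps acquire at each scale is then explicit, and it is close to that of a Brownian bridge. A sewing argument, with one filtration for each scale, carries the approximation from the noises to the solutions.

Several ingredients are borrowed. The dyadic scheme is that of Komlós et al. (1975), which Davie (2014) used for the numerical approximation of smooth equations. The sewing argument follows Lê (2020). Adding one summand at a time to a Gaussian variable is the method of Zhai (2018), and Hermite expansions were used for Wasserstein bounds by Bonis (2020). For martingale central limit theorems in Wasserstein distance, see Fang, Koike and Su (2026) and Bonis (2026). For sums of independent vectors in high dimension, see Fang, Su, Wang and Wang (2026). Konakov, Kucher and Mammen (2026) couple elliptic Markov chains with diffusions by comparing densities.

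**Organization of the paper.** Section 2 contains the assumptions and the results, and Section 3 the coupling mechanism. Theorem 2.1 is proved in Section 4, and Theorems 2.2 and 2.3 in Section 5. Auxiliary proofs are in the Appendix.

**General notation.** $W_q$ is the Wasserstein distance of order $q$. Unless stated otherwise, Lipschitz continuity in a measure refers to $W_1$. We put $L=\log N$. Constants $C$ may depend on the model, on $p$ and on the time horizon, while constants $c$ are absolute. Both may change from line to line.

We write $A\prec a$, or $A=O_\prec(a)$, if for each fixed $\alpha\ge1$ we have $\|A/a\|_{\alpha L}\le C_\alpha L^c$ for large $N$, uniformly in all indices. This relation is preserved by products and by maxima of $N^C$ terms. When the bounds are deterministic, it is also preserved by sums and conditional expectations. We use Rosenthal's inequality with the constant of Hitczenko (1990): for martingale differences $d_j$ and $q\ge2$,

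$$\Big\|\max_k\Big|\sum_{j\le k}d_j\Big|\Big\|_q\le cq\Big(\Big\|\sum_j\mathbb E_{j-1}d_j^2\Big\|_{q/2}^{1/2}+\big\|\max_j|d_j|\big\|_q\Big)\le 2cq\Big(\sum_j\|d_j\|_q^2\Big)^{1/2}.\tag{3}$$

## 2. Assumptions and main results

### 2.1. Assumptions

**Assumption 1.** The functions $b,\sigma,\sqrt f$ are bounded and Lipschitz, and $\nu_0$ has a second moment. Moreover $\int\Psi(x,y,m,\cdot)\,d\nu_1^{\otimes2}=0$, and for some $\Lambda,M\in L^2(\nu_1^{\otimes2})$,
$$|\Psi(x,y,m,\cdot)|\le\Lambda,\qquad|\Psi(x,y,m,\cdot)-\Psi(x',y',m',\cdot)|\le M\,\big(|x-x'|+|y-y'|+W_1(m,m')\big).$$

The hypotheses of Erny et al. (2022) amount to Assumption 1, the condition $\Lambda\in L^3$, and positivity conditions on $f$ and on the variance of $\hat\Psi$.

**Assumption 2.** $\Lambda,M\in L^p(\nu_1^{\otimes2})$, where $2<p\le\infty$.

**Assumption 3.**

i) Either $\tilde\Psi=0$, or $\tilde\Psi(x,y,m,v)=\psi(y,m)\cdot\phi(x,m,v)$, where $\psi,\phi$ take values in some $\mathbb R^r$ and have the following properties. The function $\psi$ is bounded and Lipschitz. The function $\phi$ is centred in $v$, and its norm and its Lipschitz constant are at most $\Lambda_0(v)$, with $\Lambda_0\in L^p(\nu_1)$. Finally, the matrices $\Gamma(m)=\iint f\phi\phi^\top\,dm\,d\nu_1$ are uniformly positive definite.

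ii) Either $\hat\Psi=0$, or $\inf\bar\kappa>0$.

**Example.** Let $\inf f>0$. Assumption 3 holds for every centred $\Psi=\Psi(v,u)$ in $L^p$, which covers Examples 1–3 of Erny et al. (2022). It also holds for their spin model $\Psi=uv\,(\varepsilon+\frac\pi2+\arctan(x-y+\int z\,m(dz)))$, for which $\tilde\Psi=0$.

### 2.2. Main results

Fix $T>0$ and let
$$\mathcal E_N=\inf\Big(\frac1N\sum_{i=1}^N\mathbb E\sup_{t\le T}|X^{N,i}_t-\bar X^i_t|^2\Big)^{1/2},\qquad N\ge3,$$
where the infimum runs over all couplings of (1) and (2).

**Theorem 2.1.** *Grant Assumption 1.*

*i) Under Assumption 2, $\ \mathcal E_N\le C(\log N)^c\,N^{-\min(1/4,\;1/2-1/p)}$.*

*ii) If we only suppose that $\Lambda\in L^3$, then $\mathcal E_N\le C(\log N)^cN^{-1/10}$.*

**Theorem 2.2.** *Under Assumptions 1, 2 and 3, $\ \mathcal E_N\le C(\log N)^c\,N^{1/p-1/2}$.*

**Theorem 2.3.** *For each $p\in(2,\infty]$, some model satisfying Assumptions 1, 2 and 3 has $\mathcal E_N\ge C^{-1}(\log N)^{-2/p}N^{1/p-1/2}$ for large $N$.*

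**Remark 2.4.** After a uniform random relabelling, the upper bounds hold for each particle. Thus Theorem 2.1.ii) implies the convergence theorem of Erny et al. (2022), with a rate and without their positivity conditions. By Lemma 6.1, the same bounds hold for $\sup_{t\le T}\|W_1(\mu^N_t,\mu_t)\|_2$.

**Remark 2.5.** The optimal exponent is therefore $1/2-1/p$ for the whole class of models when $p\le4$, and for all $p$ under Assumption 3. We have not determined it for $p>4$ without Assumption 3, nor in the setting of Theorem 2.1.ii). The power of the logarithm has not been optimized.

## 3. Construction of the couplings

Rescaling time, we take $T=1$. We may suppose that $N$ is large.

### 3.1. Time discretisation

Fix $\bar f>\sup f$. We realize (1) with a single Poisson measure of intensity $N\,dt\,d\theta\,dz\,\nu_1(dv)\nu_1^{\otimes N}(du)$, where $z\in[0,\bar f]$. The sender is the particle of rank $\lceil N\theta\rceil$, and its mark is $v$.

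Let $1/\Delta$ be the power of two in $[N^2,2N^2)$. *Step $j$* is the time interval $(j\Delta,(j+1)\Delta]$, and $\mathcal F_j$ is the past of (1) at time $j\Delta$. We write $X^i_j$, $\bar X^i_j$, $m_j$, $\mu_j$ for $X^{N,i}$, $\bar X^i$, $\mu^N$, $\mu$ at that time, and $\Delta\beta^i_j$ for the increment of $\beta^i$ over step $j$. We put
$$f_j=f(F_{m_j}^{-1}(\theta),m_j),\qquad\Xi^i_j=\Xi(F_{m_j}^{-1}(\theta),X^i_j,m_j,v,u^i),\qquad[\![Z]\!]^2=\frac1N\sum_i\mathbb E\max_j|Z^i_j|^2.$$

For a function $g$ of the marks, let $\pi_j(g)$ be $N^{-1/2}$ times its compensated Poisson integral over step $j$. Let $\pi_j^\circ(g)$ be $\varkappa N^{-1/2}$ times its value at the first atom of step $j$, or $0$ if there is no atom. We choose $\varkappa^2=\bar fN\Delta/(1-e^{-\bar fN\Delta})=1+O(1/N)$, so that both variables have second moment $\Delta\int g^2$.

**Lemma 3.1.** *Under Assumption 1,*
$$X^i_j=X^i_0+\sum_{k<j}\Big(b(X^i_k,m_k)\Delta+\sigma(X^i_k,m_k)\Delta\beta^i_k+\pi_k(\tilde\Psi^i_k\mathbf 1_{z\le f_k})+\pi^\circ_k(\hat\Psi^i_k\mathbf 1_{z\le f_k})\Big)+R^i_j,$$
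*with $[\![R]\!]\le CN^{-1/2}$. The same holds with $\pi_k^\circ$ in place of $\pi_k$. If $\Lambda\in L^p$, every coupling satisfies $\mathcal E_N\le[\![X-\bar X]\!]+CL^cN^{1/p-1/2}$.*

The proof is in the Appendix.

### 3.2. Gaussian reserves

We call *data* the initial positions, the Poisson measure and the $\beta^i$. They will be produced as a finite sequence of *pieces*. The *prescribed law* of a piece is its conditional law given the earlier pieces, in the original model.

A *reserve* is a sequence $Y=(Y^0,\dots,Y^K)$ of random vectors, called its *levels*. It comes with a centred Gaussian *nominal law*, which is a function of the data already produced. A coupling of two such sequences $Y,Y'$ is *triangular* if, for each $k$, given $(Y^{<k},Y'^{<k})$, the law of $Y^k$ depends only on $Y^{<k}$ and that of $Y'^k$ only on $Y'^{<k}$.

We allow four operations. Each is chosen according to the existing data and uses new independent randomness.

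(a) Draw a piece *freely*, that is, from its prescribed law.

(b) Discard the last levels of a reserve, or append a level drawn from its nominal law given the preceding levels.

(c) Apply to a reserve an invertible triangular linear map, and transform its nominal law accordingly.

(d) *Spend* a reserve $Y$ on a piece $\omega$ that carries an increment $\xi(\omega)$. Choose a new nominal law, and consider $\tilde Y$ with this law, independent of a piece with the prescribed law. Draw $Y'$ given $Y$ from a triangular coupling of the old nominal law with the law of $\tilde Y+\xi$, where $\xi$ is added to every level. Then draw $\omega$ from its conditional law given $\tilde Y+\xi=Y'$, and replace $Y$ by $Y'-\xi(\omega)$.

The couplings used below can be chosen measurably (Villani, 2009, Corollary 5.22).

**Lemma 3.2.** *Attach to each reserve a depth $k\ge-1$. At some stage, let $\mathcal H$ be a $\sigma$-field of past events which contains the data and the levels $\le k$ of each reserve. Suppose that*

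$(*)$ *given $\mathcal H$, the reserves are independent, and each $Y^{>k}$ has its nominal law given $Y^{\le k}$.*

*Let $\mathcal H$ grow by recording the new data, the levels $\le k$ of each $Y$ and $Y'$, and the variables used to create these levels. Then $(*)$ persists. Moreover, in operation (d), the law of $\omega$ given $\mathcal H$ and $Y'^{\le k}$ is its conditional law given $(\tilde Y+\xi)^{\le k}=Y'^{\le k}$. For $k=-1$ this is the prescribed law.*

*Proof.* Operations (a)–(c) clearly preserve $(*)$. In (d), given $\mathcal H$, the pair $(Y,Y')$ follows the chosen coupling conditioned on $Y^{\le k}$, independently of the other reserves. Condition also on $Y'^{\le k}$. By triangularity, $Y'$ then has the law of $\tilde Y+\xi$ given its levels $\le k$. Hence $(\omega,Y'-\xi)$ has the law of $(\omega,\tilde Y)$ given $(\tilde Y+\xi)^{\le k}$. Conditioning on $\omega$ now fixes $\tilde Y^{\le k}$. Since $\omega$ and $\tilde Y$ were independent, $\tilde Y^{>k}$ is left with its nominal conditional law. ∎

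Taking all depths equal to $-1$ shows that the data have the right law, and that given the data each reserve has its nominal law.

### 3.3. Two transport inequalities

The next two lemmas, proved in the Appendix, give the cost of operation (d). Inequalities between matrices are meant as quadratic forms.

**Lemma 3.3.** *Let $\xi$ be a compensated compound Poisson vector with finite Lévy measure $\nu$ and covariance $\Gamma$. Let $S$ be positive definite. Suppose that $xx^\top\le H\le S$ for $\nu$-almost all $x$, and that $\Gamma\le\varepsilon S$. Then*
$$W_2\big(\mathcal N(0,S+\Gamma),\ \mathcal N(0,S)*\mathcal L(\xi)\big)\le\varepsilon\sqrt{\operatorname{tr}H}.$$

**Lemma 3.4.** *Let $\xi\in\mathbb R^r$ be centred, with covariance $s\,\mathrm{Id}$ and $|\xi|\le\delta$. Let $q\ge2$ and $\tau^0\ge\dots\ge\tau^K\ge16q\delta^2$. Let $Y$ be a Brownian motion observed at the times $\tau^k+s$. Let $Y'=\tilde Y+\xi$, where $\tilde Y$ is a Brownian motion observed at the times $\tau^k$, independent of $\xi$. There is a triangular coupling with*
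$$\|Y'^k-Y^k\|_q\le c\,r\,q^3(k+1)\,\delta s/\tau^k,\qquad0\le k\le K.$$

### 3.4. Dyadic reserves

Consider a block $\mathsf R$ of $2^K$ steps. For $k\le K$ it splits into $2^k$ equal blocks *of level $k$*. Suppose that each step $j\in\mathsf R$ contains a piece carrying an increment $\xi_j\in\mathbb R^r$ with $|\xi_j|\le\delta$. Suppose also that, given the earlier pieces, $\xi_j$ is centred with covariance $s_j\mathrm{Id}$, and that
$$\mathbb E[s_j\mid\mathcal F_j]=\bar s,$$
where $\bar s$ is known at the start of $\mathsf R$. Put $\tau_*=16L^2\delta^2$ and $\tau^k_j=\tau_*+\bar s(a'-j-1)$, where $[a,a')$ is the block of level $k$ containing $j$.

We build a reserve whose value $Y_j$ before step $j$ is nominally a Brownian motion at the times $\tau^k_j+\bar s$. Together with it we build a Brownian motion $\mathsf B$ of variance $\bar s$ per step, which vanishes at the start of $\mathsf R$. Level $k$ is drawn anew at the start of each block $[a,a')$ of level $k$, coarser levels first. Put $t=\bar s(a'-a)$ and let $g$ be a new standard Gaussian vector.

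- If $k=0$, set $\mathsf B_{a'}=\sqrt t\,g$ and $Y^0_a=\sqrt{t+\tau_*}\,g$.
- If $[a,a')$ is the first half of $[a,a'')$, put $\vartheta=(t+\tau_*)/(2t+\tau_*)$ and set
$$\mathsf B_{a'}=\tfrac12(\mathsf B_a+\mathsf B_{a''})+\sqrt{t/2}\,g,\qquad Y^k_a=\vartheta Y^{k-1}_a+\sqrt{\vartheta t}\,g.$$
- If $[a,a')$ is a second half, set $Y^k_a=Y^{k-1}_a$.

This is Lévy's construction. Thus $\mathsf B=\sqrt{\bar s/\Delta}\,B$, where $B$ is a standard Brownian motion made from the vectors $g$ and from independent bridges between grid points.

In step $j$, once $s_j$ is known, we use (c) to change the times $\tau_j^k+\bar s$ into $\tau^k_j+s_j$. We then spend the reserve on $\xi_j$, using Lemma 3.4 with $q=L^2$.

**Proposition 3.5.** *Let $w_j$ be the sum of the increments of $\mathsf R$ before step $j$. Then $w_j-\mathsf B_j\prec\delta$. If $j$ belongs to the block $[a,a')$ of level $k$, then $Y^k_j-(\mathsf B_{a'}-\mathsf B_j)\prec\delta$.*

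*Proof. Step 1.* Write the value of level $k$ after step $j$ as $Y^k_j-\xi_j+D^k_j$. We show that the partial sums of $D^k$ within a block of level $k$ are $\prec\delta$.

By time inversion, a Brownian motion at the times $\tau^k+s$ can be written $\sum_{l\le k}A_{kl}(s)g_l$, with independent standard Gaussian vectors $g_l$ and
$$A_{kl}(s)=(\tau^k+s)\Big(\frac1{\tau^l+s}-\frac1{\tau^{l-1}+s}\Big)^{1/2}.$$
The second fraction is omitted for $l=0$. Operation (c) keeps the $g_l$ and moves $s$ from $\bar s$ to $s_j$. Each $A_{kl}$ is at most $\sqrt{\tau^k+s}$, and is a constant times a product of powers of terms $\tau+s$ with $\tau\ge\tau^k$. Hence $|A_{kl}'|\le c(\tau^k)^{-1/2}$ and $|A''_{kl}|\le c(\tau^k)^{-3/2}$. Since $s_j,\bar s\le\delta^2\le\tau_*$, Taylor's formula and Lemma 3.4 give
$$D^k_j=(s_j-\bar s)\dot Y^k_j+\Theta_j\,\delta\,\frac{s_j+\bar s}{\tau^k_j},\qquad\Theta_j\prec1,\quad\dot Y^k_j\prec(\tau^k_j)^{-1/2},$$
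where $\dot Y^k_j$ is a linear function of $Y_j$.

Over a block, $\sum_j\bar s/\tau_j^k\le\sum_j(a'-j)^{-1}\le cL$. Also $\mathbb E[s_j^2\mid\mathcal F_j]\le\delta^2\bar s$, so (3) gives $\sum_j(s_j-\bar s)/\tau^k_j\prec1$. This settles the second term.

The variable $s_j$ is determined by $\mathcal F_j$ and by pieces on which this reserve is not spent. By Lemma 3.2, $s_j-\bar s$ therefore stays centred, with the same variance, when the whole past of the reserve is recorded. So the first terms are martingale differences. They are $\prec\delta$ and their bracket is $\prec\delta^2$, and (3) concludes.

*Step 2.* In a block $[a,a')$ of level $k$, let $E^k_j=\mathsf B_{a'}-w_j-Y^k_j$. Its increments are $-D^k_j$. At the end of the block it differs from $\mathsf B_{a'}-w_{a'}$ by the discarded level, which has variance $\tau_*$ and is $\prec\delta$.

At the start of $\mathsf R$ we have $E^0\prec\delta$. At the start of a second half, $E^k_a=E^{k-1}_a$. At the start of a first half, $\vartheta-\frac12=\tau_*/(4t+2\tau_*)$ gives
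$$E^k_a=\tfrac12(\mathsf B_a-w_a)+\tfrac12E^{k-1}_a+O_\prec(\delta),$$
and $a$ is either the start of $\mathsf R$ or the end of a block of level $k-1$. Let $\epsilon\prec\delta$ be the maximum of all these error terms and of the partial sums of Step 1. Then $\max|E^k|\le\max|E^{k-1}|+3\epsilon$, and $K\le cL$. Every grid point after the start of $\mathsf R$ ends a block of level $K$, so both claims follow. ∎

## 4. Proof of Theorem 2.1

For part i) we may suppose that $p\le4$ and that $M=\Lambda\ge1$.

*Step 1. Sorting the jumps by size.* Let $J$ be the largest integer with $2^J\le N^{1/p}$. Put $\lambda_{-1}=0$, $\lambda_l=2^{l+1}$ for $0\le l\le J$, $\lambda_{J+1}=\infty$, and $\rho_l=2^{l(1-p/2)}$. For $0\le l\le J+1$ let
$$V_l=\Big\{v:\lambda_{l-1}\le\int\Lambda(v,u)\nu_1(du)<\lambda_l\Big\},\qquad\tilde\Psi^l=\tilde\Psi\mathbf 1_{V_l},\qquad\hat\Psi^l=(\Pi_{l-1}-\Pi_l)\Psi.$$
Here, for fixed $v$, the operator $\Pi_l$ replaces a function of $u$ on the set $\{u:\Lambda(v,u)<\lambda_l\}$ by its average over this set. The $\hat\Psi^l$ are orthogonal and add up to $\hat\Psi$, and $|\hat\Psi^l|\le2\lambda_l$.

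If $|g|\le\Lambda$, then $\|(\Pi_{l-1}-\Pi_l)g\|_2\le2\|\Lambda\mathbf 1_{\Lambda\ge\lambda_{l-1}}\|_2\le C\rho_l$. To see this, subtract from $\Pi_{l-1}g$ its value on $\{\Lambda<\lambda_{l-1}\}$ and apply the contraction $\mathrm{Id}-\Pi_l$. We use this for $\Psi$ and for its difference quotients. It follows that each $\Xi\in\{\tilde\Psi^l,\hat\Psi^l\}$, as an $L^2(\nu_1^{\otimes2})$-valued map, has norm and Lipschitz constant at most $C\rho_l$. Consequently

$$\|h[\Xi](y,m)-h[\Xi](y',m')\|\le C\rho_l\big(|y-y'|+\mathsf D(m,m')\big),\tag{4}$$

where $\mathsf D(m,m')=W_1(m,m')+\||F_m^{-1}-F_{m'}^{-1}|\wedge1\|_{L^2(0,1)}$. The distance $\mathsf D$ is bounded both by $2W_2$ and by $W_1+\sqrt{W_1}$. Passing through the empirical measure of the $\bar X^i_j$ and using Lemma 6.1, we get

$$\mathbb E\,\mathsf D(m_j,\mu_j)^2\le C(\varphi_j+LN^{-1/2}),\qquad\varphi_j:=\frac1N\sum_i\mathbb E\max_{k\le j}|X^i_k-\bar X^i_k|^2.\tag{5}$$

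By the same lemma, we may replace $\bar\kappa\,dB^i$ in (2) by $\sum_l\|h[\hat\Psi^l]\|\,dB^{i,l}$, with independent Brownian motions $B^{i,l}$. The two systems will share their initial positions and the $\beta^i$. In both of them, class $J+1$ contributes at most $C\rho_{J+1}\le CN^{1/p-1/2}$ to $[\![\cdot]\!]$.

*Step 2. Freezing the coefficients.* For $l\le J$, cut $[0,1]$ into blocks $I=[a,a')$ of steps, of dyadic duration $t_l\le1$ with $t_l\asymp2^{lp/2}N^{-1/2}$. For $j\in I$ define
$$\chi_j=\sqrt{f_a/f_j}\,\mathbf 1_{z\le f_j}\ \text{ if }f_j>f_a/4,\qquad\chi_j=\mathbf 1_{z\le f_a}\ \text{ otherwise.}$$
Then

$$\chi_j\le2,\qquad\int\chi_j^2dz=f_a,\qquad\int(\chi_j-\mathbf 1_{z\le f_j})^2dz\le3\big(\sqrt{f_a}-\sqrt{f_j}\big)^2.\tag{6}$$

Each class has a common channel and an individual channel. Their increments and Gaussian integrals are, respectively,
$$\xi^i_j=\pi_j\big((\tilde\Psi^l)^i_a\chi_j\big),\qquad G^i_I(y,m)=\int_Ih[\tilde\Psi^l](y,m)\,dW,$$
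$$\xi^i_j=\pi^\circ_j\big((\hat\Psi^l)^i_a\chi_j\big),\qquad G^i_I(y,m)=\|h[\hat\Psi^l](y,m)\|\int_IdB^{i,l}.$$
By (6), the covariance of $\xi_j$ given $\mathcal F_j$ does not depend on $j\in I$. In either channel, put $e^i_I=\sum_{j\in I}\xi^i_j-G^i_I(X^i_a,m_a)$.

*Step 3. The coupling.* The pieces of a step come in the following order.

1. For each $l$, the coordinates $(t,\theta,z,v)$ of the atoms with $v\in V_l$.
2. For each $i$, and for $l=J+1,\dots,0$, the mark $u^i$ of the first atom if $\lambda_{l-1}\le\Lambda(v,u^i)<\lambda_l$, and a blank otherwise.
3. Everything else.

The last piece and those of class $J+1$ are drawn freely.

An individual increment of class $l$ is centred given the earlier pieces, because $\Pi_l\hat\Psi^l=0$. For each $i$, $l$ and $I$ we run a dyadic reserve on $I$, which also defines $B^{i,l}$ there. Proposition 3.5 gives $e^i_I\prec\lambda_lN^{-1/2}$.

For the common channel, let $A^2=1+N^{-1}\sum_i|X^i_a|^2$. Let $\iota^i$ be the signed indicator of the interval from $0$ to $X^i_a$, which lies in $[-A\sqrt N,A\sqrt N]$. If $g$ is bounded by $1$ and $1$-Lipschitz, then $g(X^i_a)=g(0)+\int g'\iota^i$. By the Cauchy–Schwarz inequality, the vector $x=(g(X^i_a))_i$ satisfies
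$$xx^\top\le H_0:=\mathrm{Id}+2\,\mathbf 1\mathbf 1^\top+4\log(1+\sqrt N)\int(A+|y|)\,\iota(y)\iota(y)^\top dy,$$
and $\operatorname{tr}H_0\le cLNA^2$. So every jump $x$ of $\xi_j\in\mathbb R^N$ satisfies $xx^\top\le H:=4\lambda_l^2H_0/N$. The covariance $\Gamma$ of $\xi_j$ satisfies $\Gamma\le\bar fN\Delta H\le H$.

At the start of $I$ we create a reserve with one level,
$$Y_a=(G^i_I(X^i_a,m_a))_i+H^{1/2}g,$$
with $g$ standard Gaussian. It involves $W$ only on $I\times(0,1)\times V_l$, where $W$ has not been used yet. Its nominal covariance before step $j$ is $(a'-j)\Gamma+H$. We spend it on $\xi_j$, using Lemma 3.3 with $\varepsilon=1/(a'-j)$. Then $e_I$ equals $H^{1/2}g-Y_{a'}$ plus the sum of the displacements $Y'-Y$. Given $\mathcal F_a$, its $L^2$ norm is thus at most $cL\sqrt{\operatorname{tr}H}$. Since $\mathbb EA^2\le C$, both channels satisfy

$$\frac1N\sum_i\mathbb E|e^i_I|^2\le CL^c\lambda_l^2/N.\tag{7}$$

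For fixed $i$ and a fixed channel, the $e^i_I$ are martingale differences. Indeed, record in Lemma 3.2 the reserves that produced the earlier $e^i_{I'}$, and no others. The data of $I$ then keep their prescribed law, and the Gaussian integral over $I$ is centred.

*Step 4. The error.* Fix a channel $\Xi$ of class $l\le J$. At the end of a block, the difference between its contributions to $X^i$ (in Lemma 3.1) and to $\bar X^i$ is a sum of four terms. Each is a martingale in a filtration of its own, and we apply Doob's inequality to each.

- The first comes from replacing $\Xi^i_j\mathbf 1_{z\le f_j}$ by $\Xi^i_a\chi_j$. By (6) and $\mathbb E|X^i_j-X^i_a|^2\le Ct_l$, it contributes at most $C\rho_l\sqrt{t_l}$.
- The second is $\sum_Ie^i_I$. By (7), it contributes at most $CL^c\lambda_l/\sqrt{Nt_l}$.
- The third is $\sum_I\big(G^i_I(X^i_a,m_a)-G^i_I(\bar X^i_a,\mu_a)\big)$. The noise in $G^i_I$ is independent of both systems up to step $a$ and of the earlier terms. By (4) and (5), the contribution up to step $j$ is at most $C\rho_l(\Delta\sum_{k<j}\varphi_k+LN^{-1/2})^{1/2}$.
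- The fourth comes from freezing the integrand in (2). By (4), it contributes at most $C\rho_l\sqrt{t_l}$.

Inside a block we must add the oscillations of $\sum\xi^i_j$ and of the frozen Gaussian integral. By (3) they are $\prec\rho_l\sqrt{t_l}+\lambda_lN^{-1/2}$. The terms in $b$ and $\sigma$ are treated like the third and fourth terms. As $\sum_l\rho_l\le C$, Grönwall's lemma gives

$$[\![X-\bar X]\!]\le CL^c\Big(N^{-1/4}+\rho_{J+1}+\sum_{l\le J}\Big(\rho_l\sqrt{t_l}+\frac{\lambda_l}{\sqrt{Nt_l}}\Big)\Big).\tag{8}$$

The $l$-th summand is of order $2^{l(1-p/4)}N^{-1/4}\le N^{1/p-1/2}$. With Lemma 3.1, this proves i).

*Step 5. Proof of ii).* Keep the original $\Lambda$, and take $J=0$ and $\lambda_0=N^{1/5}$. Since $M\in L^2$, both classes satisfy (4) with $1$ in place of $\rho_l$. Since $\Lambda\in L^3$, the top class has $L^2$ norm at most $CN^{-1/10}$.

In the definition of the common $\xi^i_j$ and $G^i_I$, replace $\tilde\Psi^0$ by its average over the receiver positions in $[y,y+N^{-1/10}]$. This changes it by at most $CN^{-1/10}$ in $L^2$, and adds that much to the first and fourth terms of Step 4. The new function is bounded, and Lipschitz in $y$, with constant $2N^{3/10}$. So (7) holds with $N^{3/10}$ in place of $\lambda_0$. For $t_0\asymp N^{-1/5}$, all terms in the parenthesis of (8) are $O(N^{-1/10})$. ∎

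## 5. Proof of Theorems 2.2 and 2.3

### 5.1. Proof of Theorem 2.2

If $\tilde\Psi$ or $\hat\Psi$ vanishes, the corresponding noise is omitted below.

*Step 1. Normalizing the noises.* Let $\lambda=N^{1/p}$, or a large constant if $p=\infty$. Let $\phi^*$ be $\phi\mathbf 1_{\Lambda_0<\lambda}$ centred in $v$, and let $\Psi^*$ be $\Psi\mathbf 1_{\Lambda<\lambda}$ centred in $u$. They are bounded by $2\lambda$, and they differ from $\phi$ and $\hat\Psi$ by at most $CN^{1/p-1/2}$ in $L^2$. The associated $\Gamma^*$ and $\bar\kappa^*$ differ from $\Gamma$ and $\bar\kappa$ by the same order, so they stay non-degenerate. Put
$$\xi^0_j=\Gamma^*(m_j)^{-1/2}\pi_j^\circ(\phi^*_j\mathbf 1_{z\le f_j}),\qquad\xi^i_j=\frac{\pi^\circ_j((\Psi^*)^i_j\mathbf 1_{z\le f_j})}{\bar\kappa^*(X^i_j,m_j)}.$$

The first piece of a step, which we call common, consists of the marks $(\theta,z,v)$ of its first atom. The marks $u^1,\dots,u^N$ of that atom follow one by one, and everything else is drawn freely. For each $i\in\{0,\dots,N\}$, the increments $\xi^i_j$ satisfy the conditions of Section 3.4 with $\bar s=\Delta$ and $\delta=CN^{1/p-1/2}$. We have $s^0_j=\Delta$, and $s^i_j$ depends only on $\mathcal F_j$ and on the common piece.

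The functions $\Gamma$ and $\bar\kappa^2$ are integrals against $m$ of bounded Lipschitz functions. By Assumption 3, the vector $\Sigma=(b,\sigma,\Gamma^{1/2}\psi,\bar\kappa)$ is therefore bounded and Lipschitz. For $x\in\mathbb R^N$, let $\Sigma^i(x)$ be its value at $x^i$ and at the empirical measure of $x$. Define $U_0=X_0$ and

$$U^i_{j+1}=U^i_j+\Sigma^i(U_j)\cdot\eta^i_j,\qquad\eta^i_j=(\Delta,\Delta\beta^i_j,\xi^0_j,\xi^i_j).\tag{9}$$

By Lemma 3.1 and Doob's inequality, $X$ satisfies (9) up to a cumulated remainder whose norm $[\![\cdot]\!]$ is at most $C\delta$. Grönwall's lemma gives $[\![X-U]\!]\le C\delta$.

*Step 2. The coupling.* Cut $[0,1]$ into blocks $\mathsf R$ of dyadic duration $t_0$, to be chosen in Step 4. On each of them we run one dyadic reserve for each $i\in\{0,\dots,N\}$. At each grid point, all reserves are renewed together, level by level. This produces independent Brownian motions $B^0,\dots,B^N$, independent of $X_0$ and of the $\beta^i$. Let $\bar\eta^i_j=(\Delta,\Delta\beta^i_j,\Delta B^0_j,\Delta B^i_j)$, and let $\bar U$ solve (9) with $\bar\eta$ in place of $\eta$.

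By Lemma 6.1, we may realize (2) as the solution of

$$d\bar X^i_t=\Sigma(\bar X^i_t,\mu_t)\cdot(dt,d\beta^i_t,dB^0_t,dB^i_t),\qquad\mu_t=\mathcal L(\bar X^i_t\mid B^0).\tag{10}$$

Grönwall's lemma and Lemma 6.1.ii) give $[\![\bar U-\bar X]\!]\le C\sqrt{L/N}$. It remains to compare $U$ and $\bar U$.

For a dyadic block $I\subset\mathsf R$, we write $|I|$ for its duration and $\eta_I,\bar\eta_I$ for the sums over $I$. By Proposition 3.5,

$$\eta^i_I-\bar\eta^i_I\prec\delta.\tag{11}$$

*Step 3. The drift at a given scale.* Let $I=[a,a')$ have level $k$. Let $\mathcal G_I$ be the whole past of the construction at the moment when, at grid point $a$, the levels $\le k$ are in place and the finer ones have not yet been drawn. Given $\mathcal G_I$, the $B^i$ are independent Brownian bridges on $I$. The mean of $\bar\eta^i_j$ given $\mathcal G_I$ and the earlier $\bar\eta$ is thus
$$\bar d^i_j=\Big(\Delta,\,0,\,\frac{B^0_{a'}-B^0_j}{a'-j},\,\frac{B^i_{a'}-B^i_j}{a'-j}\Big).$$

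Apply Lemma 3.2 starting from $\mathcal G_I$, with all depths equal to $k$. Let $\mathcal H_j$ be the resulting $\sigma$-field before step $j$, and let $d^i_j=\mathbb E[\eta^i_j\mid\mathcal H_j]$. We claim that

$$d^i_j-\bar d^i_j\prec\frac\delta{a'-j}.\tag{12}$$

Fix one reserve, drop its index, and put $\tau=\tau^k_j$. The differences between the levels $\le k$ of $\tilde Y$ are independent of $\tilde Y^k$. So, by Lemma 3.2, given the recorded past and $Y'^k=y$, the piece has a density proportional to $e^x$ with respect to its prescribed law, where
$$x=(y\cdot\xi-|\xi|^2/2)/\tau.$$
We have $|x|\le Q|\xi|$ with $Q=(|y|+\delta)/\tau\prec\tau^{-1/2}$. Since $y$ is within $\delta$ of a Gaussian vector of variance $\tau\ge16L^2\delta^2$, we also have $e^{2\delta Q}\prec1$. The density is therefore uniformly $1+O_\prec(\delta\tau^{-1/2})$. Using $|e^x-1-x|\le x^2e^{|x|}$, we see that the mean of $\xi_j$ under this density is $s_jy/\tau+\Theta\delta s_j/\tau$ with $\Theta\prec1$. As $y-Y^k_j=D^k_j\prec\delta$, this mean can be written

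$$s_jY^k_j/\tau+\Theta'\,\delta s_j/\tau,\qquad\Theta'\prec1.\tag{13}$$

Now $s_j\ge0$ is a function of $\mathcal F_j$ and of the common piece. The bound on the density of that piece gives $\mathbb E[s_j\mid\mathcal H_j]=\Delta(1+O_\prec(\delta\tau^{-1/2}))$. Since $s_j\le1$ and $\Delta^{-1/L}\le c$, Hölder's inequality gives
$$\mathbb E\big[|\Theta'|s_j\mid\mathcal H_j\big]\le\mathbb E\big[|\Theta'|^L\mid\mathcal H_j\big]^{1/L}\,\mathbb E[s_j\mid\mathcal H_j]^{1-1/L}\prec\Delta.$$
With (13) and Proposition 3.5, we obtain
$$\mathbb E[\xi_j\mid\mathcal H_j]=\Delta(B_{a'}-B_j)/\tau+O_\prec(\delta\Delta/\tau).$$
Finally, put $t=\Delta(a'-j)$. Then $\max(t,\tau_*)\le\tau\le t+\tau_*$, so
$$|B_{a'}-B_j|\Big(\frac1t-\frac1\tau\Big)\prec\frac{\sqrt t\,\tau_*}{t\tau}\le\frac{\sqrt{\tau_*}}t.$$
This proves (12).

*Step 4. Sewing.* Fix $\mathsf R$. Let $\Phi$ coincide with $U$ up to the start of $\mathsf R$, and then follow (9) with $\bar\eta$. Put
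$$Z=\max_i\max_j|U^i_j-\Phi^i_j|,\qquad\varrho=\delta+\|Z\|_L,$$
where $j$ runs over the grid points of $\mathsf R$. By (3), $Z\prec1$. Also by (3), the oscillations of $U$ and $\Phi$ on a block with $|I|\ge\delta^2$ are $\prec|I|^{1/2}$.

Let $G$ be the maximum of $|\bar\eta^i_I|/|I|^{1/2}$ over all $i$ and all intervals of steps $I$. Gaussian tails give $\|G\mathbf 1_{G>L^2}\|_{2L}\le N^{-1}$, whence

$$\|GZ\|_L\le CL^2\varrho.\tag{14}$$

Fix $i$ and drop it. We consider only the dyadic blocks $I=[a,a')\subset\mathsf R$ with $|I|\ge\delta^2$, and we set
$$V_I=\sum_{j\in I}\big(\Sigma(U_j)-\Sigma(U_a)\big)\cdot\eta_j-\sum_{j\in I}\big(\Sigma(\Phi_j)-\Sigma(\Phi_a)\big)\cdot\bar\eta_j.$$
Write $S_j=\Sigma(U_j)-\Sigma(\Phi_j)$, so that $|S_j|\le CZ$. Each of the following three quantities has norm $\|\cdot\|_L$ at most $CL^c|I|^{1/2}\varrho$.

1. The variable $V_I$, when $I$ is one of the smallest blocks. Indeed $|I|<2\delta^2$, and (3), applied to each sum in its own filtration, gives $V_I\prec\delta^2$.

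2. For $I$ with halves $I'$ and $I''=[\hat a,a')$, the defect
$$V_I-V_{I'}-V_{I''}=\big(\Sigma(U_{\hat a})-\Sigma(U_a)\big)\cdot(\eta_{I''}-\bar\eta_{I''})+(S_{\hat a}-S_a)\cdot\bar\eta_{I''}.$$
Here we use (11) and (14).

3. The conditional mean
$$\mathbb E[V_I\mid\mathcal G_I]=\mathbb E\Big[\sum_{j\in I}\Big(\big(\Sigma(U_j)-\Sigma(U_a)\big)\cdot(d_j-\bar d_j)+(S_j-S_a)\cdot\bar d_j\Big)\Bigm|\mathcal G_I\Big].$$
Here we use (12), (14) and $\sum_j|\bar d_j|\le CG|I|^{1/2}$.

Let $\tilde V_I=V_I-\mathbb E[V_I\mid\mathcal G_I]$. Put $\Upsilon_I=\tilde V_I$ for the smallest blocks, and $\Upsilon_I=\tilde V_I-\tilde V_{I'}-\tilde V_{I''}$ for the others. By 1–3, $\|\Upsilon_I\|_L\le CL^c|I|^{1/2}\varrho$.

Since $\mathcal G_I\subset\mathcal G_{I'}\subset\mathcal G_{I''}$, the variable $\Upsilon_I$ is centred given $\mathcal G_I$. It is also measurable with respect to the $\sigma$-field of the next block of the same level. So the $\Upsilon_I$ of each level are martingale differences. Now $\tilde V_I$ is the sum of the variables $\Upsilon$ over all blocks contained in $I$. Applying (3) on each of the at most $cL$ levels, and then 3, we find
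$$\|V_I\|_L\le CL^c|I|^{1/2}\varrho\qquad\text{for all }I.$$

The increment of $U-\Phi$ over $I$ is $V_I+\Sigma(U_a)\cdot(\eta_I-\bar\eta_I)+S_a\cdot\bar\eta_I$. Any initial segment of $\mathsf R$ is a union of at most $cL$ blocks and of a part of a smallest block. Taking the maximum over all particles and grid points multiplies $\|\cdot\|_L$ by a constant only. Hence
$$\|Z\|_L\le CL^{c_1}\big(\delta+\sqrt{t_0}\,\|Z\|_L\big),$$
where $C$ and the absolute constant $c_1$ do not depend on $t_0$. Choose $t_0\asymp L^{-2c_1-2}$, which exceeds $\delta^2$ for large $N$. Then $\|Z\|_L\le CL^{c_1}\delta$.

*Step 5. Conclusion.* Let $\Phi$ and $\Phi^+$ be associated with $\mathsf R$ and with the next block, where $\Phi^+=U$ if $\mathsf R$ is the last one. They agree before $\mathsf R$ and differ by at most $Z$ on $\mathsf R$. After $\mathsf R$ they follow the same Lipschitz scheme, driven by increments independent of the past. Grönwall's lemma gives $[\![\Phi-\Phi^+]\!]\le C\|Z\|_2$. For the first block, $\Phi=\bar U$. Summing over the $1/t_0$ blocks yields $[\![U-\bar U]\!]\le CL^c\delta$, and Lemma 3.1 ends the proof. ∎

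### 5.2. Proof of Theorem 2.3

Take $b=\sigma=0$, $f=1$ and $\Psi=v+u$, with $\nu_1$ symmetric. For $p=\infty$, let $\nu_1$ be the Rademacher law and $x_N=1$. For $p<\infty$, let $\nu_1(|v|\ge x)=x^{-p}(\log x)^{-2}$ for large $x$, and let $x_N=N^{1/p}L^{-2/p}$. Assumptions 1–3 hold.

For large $N$, the event $|v+u|\ge x_N$ has probability at least $1/(2N)$. So each particle makes a jump of size at least $x_N/\sqrt N$ before time $T$, with probability at least $1-e^{-T/4}$. Since $\bar X^i$ is continuous, on this event $\sup_{t\le T}|X^{N,i}_t-\bar X^i_t|\ge x_N/(2\sqrt N)$, whatever the coupling. ∎

## 6. Appendix

### 6.1. A priori estimates

**Lemma 6.1.** *Grant Assumption 1.*

*i) Equation (2) has a unique strong solution. Its law is unchanged if $\bar\kappa\,dB^i$ is replaced by $\langle k,d\mathbf B^i\rangle$. Here the $\mathbf B^i$ are independent cylindrical Brownian motions on a Hilbert space, and $k(y,m)$ has norm $\bar\kappa(y,m)$ and is Lipschitz for $W_2$. Under Assumption 3, this is also the law of the solution of (10).*

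*ii) The empirical measure $\bar\mu^N_t$ of $\bar X^1_t,\dots,\bar X^N_t$ satisfies $\mathbb E\,W_1(\bar\mu^N_t,\mu_t)^2\le CL/N$ for $t\le T$.*

*Proof.* i) The maps $h[\tilde\Psi]$ and $h[\hat\Psi]$ are bounded and Lipschitz for $W_2$. So is $\bar\kappa$, being the norm of the latter. Moreover
$$W_2\big(\mathcal L(Z\mid W),\mathcal L(Z'\mid W)\big)^2\le\mathbb E\big[|Z-Z'|^2\mid W\big].$$
The Picard iteration and the uniqueness argument of Erny et al. (2022, Section 3) rest on these facts, and they apply to each of the equations in the statement.

Given a solution with $k$, put $B^i=\int\langle k/\|k\|,d\mathbf B^i\rangle$, using a fixed unit vector where $k=0$. By Lévy's theorem these are Brownian motions, independent of each other and of the other inputs. We have thus obtained a solution of (2).

Under Assumption 3, $B^0=\int\Gamma(\mu_t)^{-1/2}h[\phi]\,dW$ is a Brownian motion measurable with respect to $W$. The solution of (10) driven by $B^0$ has the same conditional law given $W$ as given $B^0$. By Grönwall's lemma it coincides with the solution of (2).

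ii) Condition on $W$, so that the $\bar X^i_t$ are i.i.d. with distribution function $F$. By scaling, we may suppose that their second moment is $1$. The distance $W_1$ is the integral of the absolute difference of the distribution functions. The part $|x|\le\sqrt N$ of this integral has $L^2$ norm at most
$$N^{-1/2}\int_{|x|\le\sqrt N}\sqrt{F(1-F)}\,dx\le c\sqrt{L/N}\Big(\int(1+|x|)F(1-F)\,dx\Big)^{1/2}\le c\sqrt{L/N}.$$
The rest is at most $\int(|x|-\sqrt N)_+\,d(\bar\mu^N_t+\mu_t)$, which has mean at most $2/\sqrt N$ and variance at most $1/N$. ∎

*Proof of Lemma 3.1.* We have $\mathbb E|X^{N,i}_t-X^{N,i}_s|^2\le C|t-s|$. All errors in the jump terms are martingales, since $\tilde\Psi$ and $\hat\Psi$ are centred. We list their second moments.

- Letting particle $i$ receive its own jumps concerns an interval of $\theta$ of length $1/N$, and costs $C/N$.
- Freezing the state on each step costs $C\Delta$ in $b,\sigma,\Psi$, and $C\sqrt\Delta$ in the indicator.
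- Dropping all atoms but the first costs $C\Delta^{-1}(N\Delta)^2/N$.
- The factor $\varkappa$ costs $C/N^2$.

Each of these is at most $C/N$.

On one step, the continuous parts of both systems oscillate by $O_\prec(\sqrt\Delta)$. Let $T_j$ be the sum of $\Lambda(v,u^i)$ over the atoms of step $j$. For $p<\infty$ we have $\mathbb ET_j^p\le CN\Delta$, so $\|\max_jT_j\|_p\le CN^{1/p}$. For $p=\infty$ we have $T_j\prec1$. This gives the last assertion. ∎

### 6.2. Proof of Lemmas 3.3 and 3.4

We use Theorem 8.3.1 of Ambrosio, Gigli and Savaré (2008). Let $(\mathsf m_t)$ be a weakly continuous curve of probability measures with finite $q$-th moments, such that $\frac d{dt}\int F\,d\mathsf m_t=\int\nabla F\cdot\mathsf v_t\,d\mathsf m_t$ for smooth compactly supported $F$. Then

$$W_q(\mathsf m_0,\mathsf m_1)\le\int_0^1\|\mathsf v_t\|_{L^q(\mathsf m_t)}\,dt.\tag{15}$$

For $\gamma=\mathcal N(0,S)$, let $\mathsf e_x$ be the density of $\mathcal N(x,S)$ with respect to $\gamma$. The components of $\mathsf e_x$ and $\mathsf e_{x'}$ in the $n$-th Wiener chaos have scalar product $(x^\top S^{-1}x')^n/n!$.

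*Proof of Lemma 3.3.* Let $\xi_t$ be the compensated compound Poisson process with $\xi_1=\xi$. Let $\mathsf m_t$ be the law of $G+\xi_t$, where $G$ is independent of $\xi_t$ and has law $\gamma=\mathcal N(0,S+(1-t)\Gamma)$. Fix $t$. The covariance of $\gamma$ satisfies the same hypotheses as $S$, so we call it $S$. Then
$$\frac d{dt}\int F\,d\mathsf m_t=\mathbb E\big[F(G+\xi_t)\rho(G)\big],$$
where $\rho$ is $\int\mathsf e_x\,\nu(dx)$ with its chaoses of order $0$, $1$ and $2$ removed.

Let $P_s$ be the Ornstein–Uhlenbeck semigroup with Dirichlet form $\int|\nabla F|^2d\gamma$. It preserves each chaos and maps $\mathsf e_x$ to $\mathsf e_{\exp(-sS^{-1})x}$. The field $\mathsf v=\nabla\int_0^\infty P_s\rho\,ds$ satisfies $\int F\rho\,d\gamma=\int\nabla F\cdot\mathsf v\,d\gamma$. With $A=A_s=S^{-1}\exp(-sS^{-1})$, we have
$$\|\mathsf v\|^2_{L^2(\gamma)}=\int_0^\infty\langle\rho,P_s\rho\rangle\,ds=\int_0^\infty\iint\sum_{n\ge3}\frac{(x^\top Ax')^n}{n!}\,\nu(dx)\nu(dx')\,ds.$$

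Put $\alpha(x)^2=x^\top AHAx$. The hypotheses give $|x^\top Ax'|\le\min(1,\alpha(x))$, so the series is at most $\alpha(x)(x^\top Ax')^2$. They also give
$$\int(x^\top Ax')^2\nu(dx')\le\varepsilon\,x^\top ASAx\le\varepsilon\,x^\top Ax\le\varepsilon\,\alpha(x).$$
Hence $\langle\rho,P_s\rho\rangle\le\varepsilon\int\alpha^2d\nu\le\varepsilon^2\operatorname{tr}(HASA)$. Since $\int_0^\infty ASA\,ds=\mathrm{Id}/2$, we obtain $\|\mathsf v\|^2_{L^2(\gamma)}\le\varepsilon^2\operatorname{tr}H$. We conclude by (15), with the velocity $\mathbb E[\mathsf v(G)\mid G+\xi_t]$. ∎

*Proof of Lemma 3.4. Step 1.* Let $\gamma$ be Gaussian with covariance at most $\tau\,\mathrm{Id}$, and let $g$ be a probability density with respect to $\gamma$. Then

$$W_q(g\gamma,\gamma)\le cq\sqrt\tau\,\|g-1\|_{L^q(\gamma)}.\tag{16}$$

We recall the argument, which follows Ledoux (2017). For the conjugate exponent $q'\le2$, the Gaussian Poincaré inequality of Pisier (1986) reads $\|F-\int Fd\gamma\|_{q'}\le c\sqrt\tau\|\nabla F\|_{q'}$. By duality, $\int F(g-1)d\gamma=\int\nabla F\cdot\mathsf v\,d\gamma$ for some field with $\|\mathsf v\|_q\le c\sqrt\tau\|g-1\|_q$. The curve $(1-t+tg)\gamma$ has velocity $\mathsf v/(1-t+tg)$, of norm at most $(1-t)^{1/q-1}\|\mathsf v\|_q$. So (15) gives (16).

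*Step 2.* Let $g_k$ be the density of $\mathcal L(Y'^k)$ with respect to $\mathcal L(Y^k)$. We show that, under the latter law,

$$\|g_k-1\|_{2q}\le c\,q^{3/2}\,r\delta s\,(\tau^k)^{-3/2},\qquad\|1/g_k\|_{2q}\le c.\tag{17}$$

By scaling, take $\tau^k=1$ and $\gamma=\mathcal N(0,\mathrm{Id})$. Let $\zeta$ have law $\mathcal N(0,s\,\mathrm{Id})$. As $rs\le\delta^2\le1/(16q)$, we have $\mathbb Ee^{4q|\zeta|^2}\le c$. The two laws have densities $\mathsf a=\mathbb E\,\mathsf e_\xi$ and $\mathsf b=\mathbb E\,\mathsf e_\zeta$ with respect to $\gamma$, and both are at least $1/2$ by Jensen's inequality. Since $\|\mathsf b\|_{L^{2q+1}(\gamma)}\le\mathbb Ee^{q|\zeta|^2}\le c$, the second bound follows.

The chaoses of order at most $2$ of $\mathsf a$ and $\mathsf b$ agree. By hypercontractivity, the remaining part of $\mathsf e_x$ has $L^{2q}(\gamma)$ norm at most
$$\sum_{n\ge3}\frac{(2q)^{n/2}|x|^n}{\sqrt{n!}}\le cq^{3/2}|x|^3e^{2q|x|^2}.$$
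Hence $\|\mathsf a-\mathsf b\|_{L^{2q}(\gamma)}\le cq^{3/2}r\delta s$, which gives the first bound.

*Step 3.* For both sequences, the differences between the levels $\le k$ are independent of level $k$ and have the same law. So $g_k$ is also the density of $Y'^{\le k}$ with respect to $Y^{\le k}$.

Given $Y^{<k}=y$, level $k$ has a Gaussian law $\gamma_y$ with covariance at most $2\tau^k\mathrm{Id}$ and mean $\vartheta_ky^{k-1}$, where $0\le\vartheta_k\le1$ and $\vartheta_0=0$. Given $Y'^{<k}=y'$, level $k$ has law $(g_k/g_{k-1})\gamma_{y'}$, where $g_{-1}=1$. We couple this law optimally with $\gamma_{y'}$, and translate $\gamma_{y'}$ onto $\gamma_y$. Doing so for $k=0,\dots,K$ defines a triangular coupling with
$$Y'^k-Y^k=\vartheta_k(Y'^{k-1}-Y^{k-1})+R_k.$$
By (16),
$$\mathbb E|R_k|^q\le\big(cq\sqrt{\tau^k}\big)^q\,\mathbb E\big[|g_k-g_{k-1}|^q\,g_{k-1}^{1-q}\big],$$
where the last expectation is taken under the law of $Y$. The Cauchy–Schwarz inequality and (17) give $\|R_k\|_q\le crq^3\delta s/\tau^k$. It remains to sum these bounds over the levels up to $k$. ∎
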